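\documentclass{scrartcl}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\EXP}{{\mathbf E}}
\newcommand{\PROB}{{\mathbf P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries On the strong universal consistency of deep neural network
estimates learned by gradient descent: the exact range of stopping times}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
A regression function is estimated from $n$ independent observations by a linear
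combination of $K_n$ deep neural networks, all weights of which are learned by
gradient descent. No penalty is used, no observation is discarded and the output
is not truncated. For $K_n\ge n^3$ and $t_n$ steps of size $1/(2K_n)$ it is shown
that this estimate is strongly universally consistent if and only if
$t_n\to\infty$ and $t_n=O(n)$. Nothing is assumed about the design, and the
response only has to be square integrable. Smaller stepsizes and smaller networks
are covered as well. With a line search, weak and strong universal consistency is
obtained for every sequence $K_n\to\infty$. Finally, the estimate of Drews and
Kohler is shown to be strongly universally consistent, under conditions which are
weaker than those of their theorem on weak universal consistency.

\section{Introduction}\label{se1}

The statistical theory of deep neural networks is well developed for least squares
estimates (cf., e.g., Bauer and Kohler (2019) and Schmidt-Hieber (2020)). In
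applications, however, a large network is trained by gradient descent. If training
goes on for long enough, the empirical risk becomes small (cf., e.g., Allen-Zhu, Li
and Song (2019)), but networks which minimize it need not generalize (Kohler and
Krzy\.zak (2021)). This raises the question for which stopping times gradient descent
learns every regression function.

To make the question precise, let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be i.i.d.\ with
values in $\Rd\times\R$ and $\EXP Y^2<\infty$. Write $\mu$ for the distribution of
$X$ and $m(x)=\EXP\{Y|X=x\}$ for the regression function. An estimate $m_n$ based on
$\D_n=\{(X_1,Y_1),\dots,(X_n,Y_n)\}$ has the $L_2$ error
\[
\|m_n-m\|_\mu^2=\int|m_n(x)-m(x)|^2\mu(dx).
\]
It is \emph{weakly universally consistent} if this error tends to zero in mean for
every distribution with $\EXP Y^2<\infty$, and \emph{strongly universally
consistent} if it does so almost surely. The study of such estimates began with
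Stone (1977); see Gy\"orfi et al.\ (2002) for a systematic account.

Drews and Kohler (2024) proved weak universal consistency for a linear combination
of $K_n$ networks of depth $L\ge2$ and width $r\ge2d$ learned by gradient descent.
Their theorem needs $K_n/(n^r\log n)\to\infty$ and more than $K_n^{3/2}$ steps. Their
estimate also has three safeguards: the empirical risk is penalized, observations
outside of a cube are discarded, and the output is truncated. Drews and Kohler (2023)
removed the penalty in case of bounded $X$. Later papers on these networks concern
rates of convergence of truncated estimates for bounded $X$, sub-Gaussian $Y$ and
smooth $m$, see Kohler (2026) and, for pruned networks trained with a line search,
Kohler, Krzy\.zak and Molinero R\"omer (2026). Ji, Li and Telgarsky (2021) showed
consistency of early stopped shallow networks in classification.

A second line of work, started by Jacot, Gabriel and Hongler (2018), compares wide
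networks with kernel methods. Zhou et al.\ (2026) do this for fully connected deep
networks, with $X$ on a sphere, bounded $Y$ and a training time of order at most
$n/\log n$. Early stopping for kernels was analyzed by Yao, Rosasco and Caponnetto
(2007), and the scale $1/n$ for the regularization parameter of kernel methods
appears in the bounds on the expected risk of Zhang (2003). We are not aware of an
earlier result on strong universal consistency of networks learned by gradient
descent, nor of a necessary and sufficient condition on their stopping time.

Our main result gives such a condition for the network of Drews and Kohler (2024)
without any of the three safeguards. With $t_n$ steps of size
$\lambda_n\le1/(2K_n)$, a sufficiently large network is strongly universally
consistent exactly when $K_n\lambda_nt_n$ tends to infinity and is $O(n)$. There is
no logarithmic gap between the two directions. A second result shows that with a
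line search every sequence $K_n\to\infty$ is admissible. A third one contains the
theorem of Drews and Kohler (2024) and adds almost sure convergence to it.

The proof of the main result has three ingredients. Firstly, for unbounded $X$ the
gradient may be arbitrarily large, and we make no attempt to show that the empirical
risk decreases. We use that the outer weights obey an energy inequality however the
inner weights move, and that the gradient of a neuron is controlled by the distance
of its weights from $n$ hyperplanes, whatever the size of the $X_i$. Secondly, a
supermartingale argument compares the $L_2(\mu)$ norm with the empirical norm for
all $n$ at once and without a logarithmic factor. It rests on an entropy bound of a
known type (cf.\ Carl and Stephani (1990)), which we derive by the perceptron
argument of Zhang (2002). Thirdly, a network which is trained for too long separates
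two very close design points, and this forces it to be huge at a point that has not
been observed. For the other two results we adapt the analysis of gradient descent
in Braun et al.\ (2024) and Drews and Kohler (2023), and the covering by piecewise
polynomials in Drews and Kohler (2024).

We write $\|\cdot\|$ for the Euclidean norm and for operator norms, and
$\|\cdot\|_\infty$ for the supremum norm. On $\R^n$ we use
$\langle z,z'\rangle_n=\frac1n\sum_iz_iz_i'$ and the associated norm $\|\cdot\|_n$.
Inside of these a function stands for the vector of its values at $X_1,\dots,X_n$,
and $\bY=(Y_1,\dots,Y_n)$. We set $T_\beta z=\max\{-\beta,\min\{\beta,z\}\}$. The
$L_p$ $\epsilon$--covering number of a class $\F$ with respect to the empirical
measure of $x_1^n=(x_1,\dots,x_n)$ is $\Nu_p(\epsilon,\F,x_1^n)$. The letter $c$
denotes positive constants which do not depend on $n$ and may change from one
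occurrence to the next.

The estimates are introduced in Section \ref{se2}, the results are stated in Section
\ref{se3}, and Section \ref{se4} contains the proofs.

\section{Definition of the estimate}\label{se2}

Let $\sigma(x)=1/(1+e^{-x})$, and let $L,r\in\N$ be arbitrary. A \emph{block} is a
fully connected network $\phi(\theta,x)=f_1^{(L)}(x)$ with one neuron in layer $L$
and $r$ neurons in each earlier layer, where
\[
f_i^{(1)}(x)=\sigma\Big(\sum_{j=1}^dw_{i,j}^{(0)}x^{(j)}+w_{i,0}^{(0)}\Big),\qquad
f_i^{(l)}(x)=\sigma\Big(\sum_{j=1}^rw_{i,j}^{(l-1)}f_j^{(l-1)}(x)+w_{i,0}^{(l-1)}\Big)
\]
for $l=2,\dots,L$, and where $\theta\in\R^J$ collects all $w_{i,j}^{(l)}$. Our network is
\[
f_\bw(x)=\sum_{k=1}^{K_n}a_k\cdot\phi(\theta_k,x),\qquad
\bw=(\ba,\theta_1,\dots,\theta_{K_n}),\quad \ba=(a_1,\dots,a_{K_n}).
\]
Let $U,U_1,U_2,\dots$ be uniformly distributed on $[-1,1]^J$, independent of each
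other and of the data. We start with $\ba^{(0)}=0$ and obtain $\theta_k^{(0)}$ from
$U_k$ by multiplying the weights of level $l=0$ by $A_n$ and all others by $B_n$. Then
we compute
\[
\bw^{(t+1)}=\bw^{(t)}-\lambda_{n,t}\cdot\nabla F_n(\bw^{(t)})\qquad(t=0,\dots,t_n-1)
\]
with stepsizes $\lambda_{n,t}>0$, where
\[
F_n(\bw)=\frac1n\sum_{i=1}^n|f_\bw(X_i)-Y_i|^2\cdot1_{Q_n}(X_i)+c_2\cdot\|\ba\|^2 .
\]
We consider two settings.
\begin{itemize}
\item[(P)] \emph{Plain gradient descent:} $Q_n=\Rd$, $c_2=0$, and $A_n=A$, $B_n=B$ for
arbitrary constants $A,B>0$.
\item[(DK)] \emph{The setting of Drews and Kohler (2024):}
$Q_n=[-c_1\log n,c_1\log n]^d$, $A_n=n^\tau$ and $B_n=20d(\log n)^2$, where $c_1,\tau>0$
and $c_2\ge0$.
\end{itemize}
The estimate and its truncated version are
\[
m_n=f_{\bw^{(t_n)}}\cdot1_{Q_n}\qquad\mbox{and}\qquad\bar m_n=T_{\beta_n}m_n,
\]
where $\beta_n=c_3\log n$ with $c_3>0$. In setting (P), $m_n$ is simply the trained
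network. We call
\[
\Lambda_n=2K_n\sum_{t=0}^{t_n-1}\lambda_{n,t}
\]
the \emph{training time}. It equals $t_n$ if all stepsizes are $1/(2K_n)$.

\section{Main results}\label{se3}

\begin{theorem}\label{th1}
Consider setting (P) with deterministic $t_n$ and a deterministic constant stepsize
$\lambda_{n,t}=\lambda_n\le1/(2K_n)$. Assume that for some $\kappa>3/4$ and all large $n$
\begin{equation}\label{width}
K_n\ge n^\kappa\cdot\min\{n,\Lambda_n\}^2 .
\end{equation}
Then the following statements are equivalent.
\begin{itemize}
\item[(i)] $\|m_n-m\|_\mu\to0$ almost surely for every distribution with $\EXP Y^2<\infty$.
\item[(ii)] $\|m_n-m\|_\mu\to0$ in probability for every distribution with
$X\in[0,1]^d$ and $Y=m(X)\in\{0,1\}$.
\item[(iii)] $\Lambda_n\to\infty$ and $\sup_n\Lambda_n/n<\infty$.
\end{itemize}
If they hold, then $\bar m_n$ is weakly and strongly universally consistent.
\end{theorem}

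\noindent\textbf{Remark 1.} For $K_n\ge n^3$ condition (\ref{width}) is automatic, so
Theorem \ref{th1} decides the question for every sequence $t_n$. There is no upper
bound on $K_n$, and no condition depends on $d$, $L$ or $r$. A small admissible choice
is $K_n=n$, $\lambda_n=1/(2n)$ and $t_n=\lceil\log n\rceil$. If $\Lambda_n/n$ is
unbounded, the proof gives a distribution as in (ii) for which the error tends to
\emph{infinity} in probability along a subsequence.

\medskip
Condition (\ref{width}) is not needed for consistency if the stepsizes satisfy the
descent condition of Armijo (1966),
\begin{equation}\label{armijo}
F_n(\bw^{(t+1)})\le F_n(\bw^{(t)})-\frac{\lambda_{n,t}}2\cdot\|\nabla F_n(\bw^{(t)})\|^2,
\end{equation}
which is also used in Kohler, Krzy\.zak and Molinero R\"omer (2026).

\begin{theorem}\label{th2}
Consider setting (P), and let $K_n\to\infty$ and $\Lambda_n^*\to\infty$ be
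deterministic. Let $\lambda_{n,t}$ be the largest of the numbers $2^{-j}/K_n$
$(j=1,2,\dots)$ for which (\ref{armijo}) holds, and stop as soon as the training time
is at least $\Lambda_n^*$.
\begin{itemize}
\item[a)] If $\Lambda_n^*=O(n)$, then $\bar m_n$ is weakly and strongly universally consistent.
\item[b)] If $\Lambda_n^*\cdot(\log n)^3/n\to0$, then $m_n$ is weakly and strongly
universally consistent.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th3}
Consider setting (DK) with $0<\tau<1/d$, deterministic $t_n$ and a deterministic
constant stepsize $\lambda_n$. Assume $K_n\to\infty$, $\Lambda_n\to\infty$ and, for some
$\epsilon,\kappa>0$ and all large $n$,
\begin{equation}\label{th3eq}
1/\lambda_n\ge3K_n+n^\epsilon,\qquad\lambda_nt_n\le(\log n)^\kappa,\qquad\Lambda_n\le n^\kappa.
\end{equation}
Then $\bar m_n$ is weakly and strongly universally consistent.
\end{theorem}

\noindent\textbf{Remark 2.} Theorem 1 of Drews and Kohler (2024), in its arXiv version,
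assumes $L\ge2$, $r\ge2d$, $\tau<1/(d+1)$, $c_2>0$, polynomially bounded $K_n$ with
$K_n/(n^r\log n)\to\infty$, $1/\lambda_n\ge(\log n)^{10L+10}K_n^{3/2}$ and
$t_n=\lceil c_4\log n/\lambda_n\rceil$. These conditions imply those of Theorem
\ref{th3}. There is no conflict with Theorem \ref{th1}, whose upper limit on the
training time concerns the untruncated network in setting (P).

\medskip
\noindent\textbf{Remark 3.} Three questions remain open: whether (\ref{width}) can be
replaced by $K_n\to\infty$ for a constant stepsize, whether the logarithmic factor in
Theorem \ref{th2} b) can be removed, and whether in Theorem \ref{th1} the error of the
untruncated estimate also converges in mean.

\section{Proofs}\label{se4}

\subsection{Auxiliary results}

We abbreviate $K=K_n$. In setting (P) let $\vartheta$ be the initial weight vector
built from $U$, and let $\Theta$ be the box of its possible values. Put
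$\tilde x=(x,1)$ and $\hat x=\tilde x/\|\tilde x\|$. The neurons in the first layer of a
block compute $\sigma(u_j^T\tilde x)$ for certain subvectors $u_j\in\R^{d+1}$ of
$\theta$. We set
\[
D(\theta,x)=\min\big\{1,\min_j|u_j^T\hat x|\big\},\qquad
\omega_\rho(\theta,x)=\sup_{\|\theta'-\theta\|\le\rho}|\phi(\theta',x)-\phi(\theta,x)|.
\]
The point of our first lemma is that its constants do not depend on $x$.

\begin{lemma}\label{le1}
In setting (P) there are $c,c_0>0$ such that for all $x,z\in\Rd$ and $\rho>0$:
\begin{itemize}
\item[a)] $\PROB\{D(\vartheta,x)\le\rho\}\le c\rho$.
\item[b)] $\|\nabla_\theta\phi(\theta',x)\|\le c_0/D(\theta,x)$ if $\theta\in\Theta$,
$D(\theta,x)>0$ and $\|\theta'-\theta\|\le D(\theta,x)/2$.
\item[c)] $\EXP\,\omega_\rho(\vartheta,x)\le c\rho$.
\item[d)] $\EXP|\phi(\vartheta,x)-\phi(\vartheta,z)|^2\le c\|\hat x-\hat z\|$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} Let $u$ be uniform on $[-A,A]^{d+1}$. Some component of $\hat x$
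has modulus at least $(d+1)^{-1/2}$, so $u^T\hat x$ has a density bounded by
$\sqrt{d+1}/(2A)$. This gives a).

The output of a block is a smooth function of the outputs of the first layer and of the
weights of the levels $l\ge1$. Its gradient is bounded when these outputs are in $[0,1]$
and these weights are in $[-B-1,B+1]$. Since $0\le\phi\le1$, we may assume $\rho\le1$ in
c) and omit the square in d). Hence it suffices to treat one neuron of the first layer.

For b) we use $\sigma'(s)\le e^{-|s|}$, which yields
$\|\tilde x\|\,\sigma'(u_j'^T\tilde x)\le1/|u_j'^T\hat x|\le2/D(\theta,x)$.

For c) note that $H(s)=\sigma(\|\tilde x\|s)$ is a distribution function. The output of
the neuron changes by at most $H(u^T\hat x+\rho)-H(u^T\hat x-\rho)$. Now use
$\int(H(s+\rho)-H(s-\rho))\,ds=2\rho$ and the bound on the density.

For d) let $\zeta$ be independent of $u$ with distribution function $\sigma$, and put
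$v=u-(0,\dots,0,\zeta)$. Then $\sigma(u^T\tilde x)=\PROB\{v^T\hat x\ge0\,|\,u\}$ for all
$x$. If exactly one of $v^T\hat x$ and $v^T\hat z$ is nonnegative, then
$|v^T\hat x|\le(A\sqrt{d+1}+|\zeta|)\|\hat x-\hat z\|$. Conditioning on $\zeta$ shows that
this event has probability at most $c\|\hat x-\hat z\|$. \hfill$\Box$

\medskip
In setting (P) put $\varphi(U,x)=\phi(\vartheta,x)$. In setting (DK) let $\varphi(U,x)$
be the output of the block with weight vector $U$ in which $\sigma$ is replaced by
$1_{(0,\infty)}$. The next lemma is proved by the duality argument familiar from
Cybenko (1989).

\begin{lemma}\label{le2}
In both settings and for every probability measure $\mu$ on $\Rd$, the functions
$x\mapsto\EXP\{\gamma(U)\varphi(U,x)\}$ with bounded measurable $\gamma$ are dense in $L_2(\mu)$.
\end{lemma}

\noindent\textbf{Proof.} Let $g\in L_2(\mu)$ be orthogonal to these functions and put
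$d\nu=g\,d\mu$. Then $\int\varphi(U,x)\nu(dx)=0$ almost surely. It suffices to show that
the Fourier transform $\hat\nu$ of the finite signed measure $\nu$ vanishes.

In setting (P) continuity gives $\int\phi(\theta,x)\nu(dx)=0$ for all $\theta\in\Theta$.
Take $u_1=(w,s)$, give the weight $B$ to the connections between the first neurons of
consecutive layers, and set all other weights to zero. Then
$\phi(\theta,x)=\psi(w^Tx+s)$, where $\psi$ is $\sigma$ followed by $L-1$ applications of
$\sigma(B\,\cdot)$. On the strip $|\mathrm{Im}\,z|<\pi/2$ the function $\sigma$ is
holomorphic and bounded, and $|\mathrm{Im}\,\sigma(z)|\le c|\mathrm{Im}\,z|$. So $\psi$ is
holomorphic and bounded on some strip around $\R$. For $w\in[-A,A]^d$ the function
$s\mapsto\int\psi(w^Tx+s)\nu(dx)$ is therefore analytic. It vanishes on $[-A,A]$, hence on
$\R$. Differentiating and taking Fourier transforms we get
$\widehat{\psi'}(\alpha)\,\hat\nu(-\alpha w)=0$ for all $\alpha\in\R$. Because of
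$0<\psi'(s)\le ce^{-|s|}$, the first factor is analytic and has only isolated zeros. Thus
$\hat\nu=0$.

In setting (DK) choose the connections between the first neurons close to $1$, the biases
of these neurons in the layers $2,\dots,L$ close to $-1/2$, and the remaining weights of
the levels $l\ge1$ close to $0$. On this set of positive measure we have
$\varphi(U,x)=1_{\{w^Tx+s>0\}}$. By Fubini's theorem and scaling,
$\nu\{x:w^Tx+s>0\}=0$ for almost all $(w,s)\in\R^{d+1}$. So for almost all $w$ the image of
$\nu$ under $x\mapsto w^Tx$ vanishes, and again $\hat\nu=0$. \hfill$\Box$

\medskip
Lemmas \ref{le3}--\ref{le6} refer to setting (P). Let $\HH$ be the closed linear span of
the functions $\phi_x=\phi(\cdot,x)$, $x\in\Rd$, in $L_2(\PROB_\vartheta)$. We identify
$g\in\HH$ with the function $g(x)=\langle g,\phi_x\rangle_\HH$ on $\Rd$. Since
$\|\phi_x\|_\HH\le1$, we have $\|g\|_\infty\le\|g\|_\HH$. By Lemma \ref{le2}, $\HH$ is dense
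in every $L_2(\mu)$. In particular, arbitrary values on a finite set can be interpolated
in $\HH$. As $\hat x$ lies on a $d$-dimensional sphere, Lemma \ref{le1} d) implies for
$0<\epsilon\le1$:
\begin{equation}\label{net}
\{\phi_x:x\in\Rd\}\mbox{ contains an $\epsilon$--net with at most }c\,\epsilon^{-2d}\mbox{ elements.}
\end{equation}

\begin{lemma}\label{le3}
There is a random variable $\xi=\xi(X_1,X_2,\dots)\ge1$ with $\EXP\{\xi|X_i,Y_i\}\le c$ for
all $i$, such that for all $n\in\N$ and all $g\in\HH$
\[
\|g\|_\mu^2\le\xi\cdot\Big(\|g\|_n^2+\frac1n\|g\|_\HH^2\Big).
\]
\end{lemma}

\noindent\textbf{Proof.} In the \emph{first step} we show that for $0<s\le1/2$ the unit
ball of $\HH$ has a $5s$--net in the supremum norm whose size $N(s)$ satisfies
\begin{equation}\label{entropy}
\log N(s)\le c\,s^{-2d/(d+1)}\log(1/s).
\end{equation}
Put $\rho=s^{1/(d+1)}$. Let $V$ be an $s$--net and $W$ a $\rho$--net as in (\ref{net}). For
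$v\in V$ choose $w(v)\in W$ at distance at most $\rho$, and let
$\mathcal E=\{\pm(v-w(v)):v\in V\}$. Given $g$ in the unit ball, start with $h=0$. As long
as some $e\in\mathcal E$ satisfies $\langle g-h,e\rangle_\HH>s$, replace $h$ by
$h+s\rho^{-2}e$. Each replacement decreases $\|g-h\|_\HH^2$ by at least $s^2/\rho^2$, so
there are at most $(2|V|+1)^{\rho^2/s^2}$ possible final values of $h$.

Record this value together with the integer parts of $\langle g,w\rangle_\HH/s$ for
$w\in W$. If $g$ and $g'$ have the same record, then writing
$\phi_x=w(v)+(v-w(v))+(\phi_x-v)$ with $\|\phi_x-v\|_\HH\le s$ gives
$|g(x)-g'(x)|\le s+2s+2s$. Both $|W|$ and $\rho^2/s^2$ are at most $cs^{-2d/(d+1)}$, so
counting the records yields (\ref{entropy}).

In the \emph{second step} we define $\xi$. For $j\ge1$ take such a net with
$5s=2^{-j-2}$, and let $\mathcal C_j$ consist of the sets $\{|h|>3\cdot2^{-j-2}\}$ with $h$
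in the net. For each $g$ in the unit ball there is $C_j\in\mathcal C_j$ with
\[
\{|g|>2^{-j}\}\subseteq C_j\subseteq\{|g|>2^{-j-1}\}.
\]
Set
\[
\zeta_j=\max_{C\in\mathcal C_j}\,\sup_{n\ge0}\Big(\frac{n\mu(C)}2-\sum_{i=1}^n1_C(X_i)\Big),
\qquad\xi=43+8\sum_{j\ge1}4^{-j}\zeta_j .
\]
Since $\EXP e^{-1_C(X)}=1-(1-e^{-1})\mu(C)\le e^{-\mu(C)/2}$, the exponential of the term in
brackets is a supermartingale in $n$ which starts at $1$. The maximal inequality gives
$\PROB\{\zeta_j>z\}\le|\mathcal C_j|e^{-z}$. Hence
$\EXP\zeta_j\le1+\log|\mathcal C_j|\le cj4^{jd/(d+1)}$ and $\EXP\xi\le c$. Changing one
$X_i$ changes each $\zeta_j$ by at most $1$, so $\EXP\{\xi|X_i,Y_i\}\le\EXP\xi+3$.

In the \emph{third step} we prove the inequality. By homogeneity we may assume
$\|g\|_\HH=1$. Then $|g|\le1$ and
\[
\|g\|_\mu^2\le4\sum_{j\ge1}4^{-j}\mu(C_j)
\le\frac8n\sum_{j\ge1}4^{-j}\Big(\sum_{i=1}^n1_{\{|g(X_i)|>2^{-j-1}\}}+\zeta_j\Big)
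\le\frac{128}3\|g\|_n^2+\frac\xi n,
\]
where we have used $\sum_j4^{-j}1_{\{|z|>2^{-j-1}\}}\le16z^2/3$. \hfill$\Box$

\medskip
In Lemmas \ref{le4}--\ref{le6} the stepsize is constant as in Theorem \ref{th1}. We write
$\eta=2K\lambda_n\le1$ and $\Lambda=\Lambda_n=\eta t_n$. Let
$S:\HH\to(\R^n,\langle\cdot,\cdot\rangle_n)$ be the evaluation at $X_1,\dots,X_n$. Its
adjoint is $S^*z=\frac1n\sum_iz_i\phi_{X_i}$, and the symmetric matrix $G=SS^*$ has its
eigenvalues in $[0,1]$. The recursion
\begin{equation}\label{kgd}
g^{(0)}=0,\qquad g^{(t+1)}=g^{(t)}+\eta S^*(z^{(t)}-Sg^{(t)})
\end{equation}
is solved by
\begin{equation}\label{kgdsol}
g^{(t)}=\eta\sum_{j=0}^{t-1}S^*(I-\eta G)^jz^{(t-1-j)}.
\end{equation}
If all $z^{(t)}$ equal $z$, we write $\Gamma z=g^{(t_n)}$. Thus $\Gamma\bY$ is the result
of kernel gradient descent.

\begin{lemma}\label{le4}
If $\Lambda_n\to\infty$ and $\Lambda_n=O(n)$, then $\|\Gamma\bY-m\|_\mu^2\to0$ almost surely
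and in mean.
\end{lemma}

\noindent\textbf{Proof.} We have $\Gamma=S^*q(G)$, where
$q(s)=\eta\sum_{j<t_n}(1-\eta s)^j$ lies in $[0,\Lambda]$ for $s\in[0,1]$. The matrix
$M=S\Gamma=I-(I-\eta G)^{t_n}$ has its eigenvalues in $[0,1]$. Therefore
\begin{equation}\label{filter}
\|\Gamma z\|_n^2\le\langle z,Mz\rangle_n\le\|z\|_n^2,\qquad
\|\Gamma z\|_\HH^2=\langle z,Mq(G)z\rangle_n\le\Lambda\langle z,Mz\rangle_n .
\end{equation}
For $h\in\HH$ we have $h-\Gamma Sh=(I-\eta S^*S)^{t_n}h$, and
$s(1-\eta s)^{2t_n}\le1/\Lambda$ on $[0,1]$. This gives
\begin{equation}\label{bias}
\|h-\Gamma Sh\|_n^2\le\|h\|_\HH^2/\Lambda,\qquad\|h-\Gamma Sh\|_\HH\le\|h\|_\HH .
\end{equation}
Projecting the $\phi_{X_i}$ onto the span of the net in (\ref{net}) splits $G$ into a
matrix of rank at most $N\le c\epsilon^{-2d}$ and a positive semidefinite matrix of trace
at most $\epsilon^2$. So the eigenvalues of $G$ other than the $N$ largest ones sum to at
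most $\epsilon^2$. Using $sq(s)\le\min\{1,\Lambda s\}$ and $\epsilon^2=n^{-1/(d+1)}$ we get
\begin{equation}\label{trace}
\tr M^2\le\tr M\le N+\Lambda\epsilon^2\le c\,n^{d/(d+1)}.
\end{equation}

Let $\delta>0$. Choose $h\in\HH$ and $\beta>0$ with
$\|h-m\|_\mu^2+\EXP|Y-T_\beta Y|^2\le\delta$, and put
\[
\varepsilon_i=T_\beta Y_i-\EXP\{T_\beta Y_i|X_i\},\qquad Z_i=Y_i-h(X_i)-\varepsilon_i .
\]
Then $\EXP Z_i^2\le\delta$. By Lemma \ref{le3}, (\ref{filter}) and (\ref{bias}),
\[
\|\Gamma\bY-h\|_\mu^2\le3\xi\cdot\Big[\|h\|_\HH^2\Big(\frac1\Lambda+\frac1n\Big)
+\Big(1+\frac\Lambda n\Big)\big(\langle\varepsilon,M\varepsilon\rangle_n+\|Z\|_n^2\big)\Big].
\]
The diagonal part of
$\langle\varepsilon,M\varepsilon\rangle_n=\frac1n\sum_{i,j}M_{ij}\varepsilon_i\varepsilon_j$
is at most $4\beta^2\tr M/n\to0$. Given $X_1,\dots,X_n$, the $\varepsilon_i$ are
independent and centered. So the second moment of the off-diagonal part is at most
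$32\beta^4\EXP\tr M^2/n^2$, which is summable by (\ref{trace}). Hence
$\langle\varepsilon,M\varepsilon\rangle_n\to0$ almost surely. As this term is bounded by
$4\beta^2$, also $\EXP\{\xi\langle\varepsilon,M\varepsilon\rangle_n\}\to0$.

Moreover, $\|Z\|_n^2\to\EXP Z_1^2\le\delta$ almost surely, and
$\EXP\{\xi\|Z\|_n^2\}\le c\delta$ by Lemma \ref{le3}. So the upper limit of
$\|\Gamma\bY-m\|_\mu^2$ is almost surely at most $c\xi\delta$, and that of its mean is at
most $c\delta$. Here $c$ does not depend on $\delta$, and we let $\delta\to0$. \hfill$\Box$

\medskip
To describe the training of the network, put $f^{(t)}=f_{\bw^{(t)}}$,
$b_k^{(t)}=Ka_k^{(t)}$ and $R_i^{(t)}=Y_i-f^{(t)}(X_i)$. Then
$f^{(t)}=\frac1K\sum_kb_k^{(t)}\phi(\theta_k^{(t)},\cdot)$, and gradient descent reads
\begin{align}
b_k^{(t+1)}&=b_k^{(t)}+\eta\,\langle R^{(t)},\phi(\theta_k^{(t)},\cdot)\rangle_n,\label{outer}\\
\theta_k^{(t+1)}&=\theta_k^{(t)}+\frac{\eta\,b_k^{(t)}}{K^2}\cdot\frac1n\sum_{i=1}^nR_i^{(t)}\nabla_\theta\phi(\theta_k^{(t)},X_i).\label{inner}
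\end{align}

\begin{lemma}\label{le5}
a) We have $\|m_n\|_\infty^2\le\Lambda\|\bY\|_n^2$.

\noindent b) Let $\Lambda\ge1$ and $y_n=\max\{1,\|\bY\|_n\}$. There are random functions
$e_n:\Rd\to[0,\infty)$ and $h_n\in\HH$ such that
\[
|m_n-\Gamma\bY-h_n|\le e_n,\qquad\|h_n\|_n\le(1+\log\Lambda)\|e_n\|_n,\qquad
\|h_n\|_\HH\le2\sqrt\Lambda\,\|e_n\|_n,
\]
and such that for all $x\in\Rd$ and $p\ge2$, with $c$ depending on $p$ but not on $x$,
\[
\big(\EXP\{e_n(x)^p\,|\,\D_n\}\big)^{1/p}\le c\,y_n^2\Big(\frac{n^{3/4}\Lambda^2}K+\frac\Lambda{\sqrt K}\Big).
\]
\end{lemma}

\noindent\textbf{Proof.} The data are fixed throughout, and probabilities refer to the
initialization.

In the \emph{first step} we bound the outer weights. From (\ref{outer}), $|\phi|\le1$ and
$\eta\le1$ we get
\[
\frac1K\sum_k\big(|b_k^{(t+1)}|^2-|b_k^{(t)}|^2\big)
\le2\eta\langle R^{(t)},f^{(t)}\rangle_n+\eta\|R^{(t)}\|_n^2
=\eta\big(\|\bY\|_n^2-\|f^{(t)}\|_n^2\big).
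\]
Summation gives
$\frac1K\sum_k|b_k^{(t_n)}|^2+\eta\sum_{t<t_n}\|f^{(t)}\|_n^2\le\Lambda\|\bY\|_n^2$. By the
Cauchy--Schwarz inequality this implies a) and the first of the bounds
\begin{equation}\label{energy}
\eta\sum_{t<t_n}\|R^{(t)}\|_n\le2\Lambda y_n,\qquad|b_k^{(t)}|\le2\Lambda y_n\quad(t\le t_n).
\end{equation}
The second one follows from the first one and (\ref{outer}).

In the \emph{second step} we show that most blocks hardly move. Define $\rho,H_k>0$ by
\[
\rho^2=\frac{4c_0\Lambda^2y_n^2}{K^2\sqrt n},\qquad H_k^2=\sum_{i=1}^nD(\theta_k^{(0)},X_i)^{-2},
\]
and call $k$ \emph{good} if $H_k\le1/(2\rho)$. We claim that
$\|\theta_k^{(t)}-\theta_k^{(0)}\|\le\rho$ for good $k$ and all $t\le t_n$. Suppose that this
holds up to some $t<t_n$. Since $\rho\le D(\theta_k^{(0)},X_i)/2$ for all $i$, Lemma
\ref{le1} b) applies to $\theta_k^{(0)},\dots,\theta_k^{(t)}$. Now (\ref{inner}),
(\ref{energy}) and the Cauchy--Schwarz inequality yield
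\[
\|\theta_k^{(t+1)}-\theta_k^{(0)}\|\le\frac{(2\Lambda y_n)^2}{K^2}\cdot\frac{c_0H_k}{\sqrt n}=\rho^2H_k\le\rho,
\]
which proves the claim. By Lemma \ref{le1} a),
\[
\PROB\{k\mbox{ is not good}\}\le\sum_{i=1}^n\EXP\min\Big\{1,\frac{4\rho^2}{D(\vartheta,X_i)^2}\Big\}
\le n\int_0^1\frac{c\rho}{\sqrt s}\,ds\le c\,n\rho .
\]

In the \emph{third step} we compare $f^{(t)}$ with $g^{(t)}=\eta\sum_{s<t}S^*R^{(s)}$. Set
\begin{align*}
\Delta(z,x)={}&\Big|\frac1K\sum_k\phi(\theta_k^{(0)},z)\phi(\theta_k^{(0)},x)-\langle\phi_z,\phi_x\rangle_\HH\Big|\\
&+\frac1K\sum_k\big(\omega_\rho(\theta_k^{(0)},z)+\omega_\rho(\theta_k^{(0)},x)+1_{\{k\text{ is not good}\}}\big).
\end{align*}
By (\ref{outer}),
\[
f^{(t)}(x)=\eta\sum_{s<t}\frac1n\sum_{i=1}^nR_i^{(s)}\cdot\frac1K\sum_k\phi(\theta_k^{(s)},X_i)\phi(\theta_k^{(t)},x).
\]
According to the second step, the average over $k$ differs from
$\langle\phi_{X_i},\phi_x\rangle_\HH$ by at most $\Delta(X_i,x)$. So (\ref{energy}) gives
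\[
|f^{(t)}(x)-g^{(t)}(x)|\le e_n(x):=2\Lambda y_n\|\Delta(\cdot,x)\|_n\qquad(t\le t_n).
\]
Both sums in $\Delta(z,x)$ have bounded i.i.d.\ terms, because whether $k$ is good is
determined by $\theta_k^{(0)}$. The terms of the first sum have mean
$\langle\phi_z,\phi_x\rangle_\HH$. Those of the second one have mean at most $cn\rho$ by
Lemma \ref{le1} c) and the second step. Hoeffding's inequality yields
$(\EXP\Delta(z,x)^p)^{1/p}\le c(K^{-1/2}+n\rho)$, and the moment bound for $e_n(x)$
follows by Jensen's inequality.

In the \emph{fourth step} we bound $h_n=g^{(t_n)}-\Gamma\bY$. The $g^{(t)}$ satisfy
(\ref{kgd}) with $z_i^{(t)}=Y_i-(f^{(t)}-g^{(t)})(X_i)$, and
$\|z^{(t)}-\bY\|_n\le\|e_n\|_n$. From $s(1-s)^j\le1/(j+1)$ on $[0,1]$ we get
\[
\|\eta G(I-\eta G)^j\|\le\min\Big\{\eta,\frac1{j+1}\Big\},\qquad
\|\eta S^*(I-\eta G)^j\|\le\sqrt{\frac\eta{j+1}} .
\]
The sums of these bounds over $j<t_n$ are at most $1+\log\Lambda$ and $2\sqrt\Lambda$,
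respectively. In view of (\ref{kgdsol}) this completes the proof. \hfill$\Box$

\medskip
The next lemma provides one stage in the construction of a counterexample. In it we
identify $z\in[0,1]$ with $(z,0,\dots,0)\in\Rd$, and a \emph{label} is an element of $\{0,1\}$.

\begin{lemma}\label{le6}
Assume (\ref{width}) and $\sup_n\Lambda_n/n=\infty$. Let $E\subset[0,1]$ be a finite set of
labelled points, and let $p,q\in(0,1)$ and $j\in\N$. Then for infinitely many $n$ there is
a finite set $E'\subset[0,1]\setminus E$ of labelled points, carrying positive masses of sum
at most $q$, with the following property. Suppose that $Y=m(X)$, that $m$ agrees with the
labels on $E\cup E'$, and that $\mu$ has the given masses on $E'$, mass at least $p$ at each
point of $E$, and mass at most $1/(jn)$ outside of $E\cup E'$. Then
\[
\PROB\{\|m_n-m\|_\mu^2\ge j\}\ge1-3/j .
\]
\end{lemma}

\noindent\textbf{Proof.} Constants in this proof may depend on $E$, $p$, $q$ and $j$, but
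not on $n$ or $\mu$. We let $n$ be large and run through a subsequence along which
$\Lambda/n\to\infty$. Then $K\ge n^{11/4}$, and
$\delta=\max\{(n\Lambda)^{-1/4},n^{-0.54}\}$ satisfies
\begin{equation}\label{delta}
n\delta^2\to0,\qquad\Lambda\delta^2\to\infty,\qquad K\delta^5\to\infty .
\end{equation}

In the \emph{first step} we choose $E'$. The second derivative of $\phi(\theta,z)$ with
respect to $z$ is bounded on $\Theta\times[0,1]$, so $z\mapsto\phi_z\in\HH$ is
differentiable. By interpolation there is $\psi_1\in\HH$ which vanishes on $E$ and has no
zero in some open interval $I\subset(0,1)$. There is also $\psi_2\in\HH$ which vanishes on
$E$ and at one point of $I$, but not on all of $I$. Then $\psi_2/\psi_1$ has a nonzero
derivative at some $x\in I$. The function $\psi=\psi_2-(\psi_2(x)/\psi_1(x))\psi_1$ vanishes
on $E_0=E\cup\{x\}$ and has $\psi'(x)\ne0$.

Let $v_\delta=(\phi_{x+\delta}-\phi_x)/\delta$ and $v_0=\lim_{\delta\to0}v_\delta$. The
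vectors $v_0$ and $\phi_z$ $(z\in E_0)$ are linearly independent. Indeed, the inner product
with $\psi$ shows that $v_0$ does not occur in a linear relation, and interpolation excludes
a relation between the $\phi_z$. If an element of their span vanishes on
$[0,1]\setminus E_0$, then it vanishes on $[0,1]$, so it is orthogonal to all these vectors
and equals zero. The span has finite dimension. Hence there is a finite set
$Z\subset[0,1]\setminus E_0$ such that only the zero element of the span vanishes on all of $Z$.

By compactness and $v_\delta\to v_0$, there is $c>0$ such that for all small $\delta$ every
$g=\sum_{z\in E_0}\alpha_z\phi_z+\alpha_*v_\delta$ with coefficient vector $\alpha$ satisfies
\begin{equation}\label{equiv}
c^{-1}\|\alpha\|\le\max_{z\in Z}|g(z)|\le\|g\|_\HH\le c\|\alpha\| .
\end{equation}
For large $n$ we have $x+\delta\in[0,1]\setminus(E_0\cup Z)$. We put
$E'=\{x,x+\delta\}\cup Z$. The point $x+\delta$ gets the label $1$ and the others get the
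label $0$. The points $x$ and $x+\delta$ get the mass $q/3$ each, and each point of $Z$ gets
the mass $1/(jn|Z|)$.

In the \emph{second step} we pass to an event of large probability. Put
$P=E_0\cup\{x+\delta\}$. We require that all $X_i$ lie in $P$, that each $z\in P$ has
relative frequency $\mu_n(z)\ge\min\{p,q/3\}/2$, and that
\begin{equation}\label{gram}
\Big|\frac1K\sum_k\phi(\theta_k^{(0)},z)\phi(\theta_k^{(0)},z')-\langle\phi_z,\phi_{z'}\rangle_\HH\Big|\le\delta^{5/2}
\qquad(z,z'\in P\cup Z).
\end{equation}
By the union bound and Chebyshev's inequality this fails with probability at most
$2/j+c/n+c/(K\delta^5)\le3/j$. From now on we assume that it holds.

Let $\mathcal W$ be the space of all vectors $R=(u(X_i))_{i\le n}$ with $u:P\to\R$. It contains
all $R^{(t)}$ and is invariant under $G$. For $R\in\mathcal W$ we have
$S^*R=\sum_{z\in P}\mu_n(z)u(z)\phi_z$. Inserting $\phi_{x+\delta}=\phi_x+\delta v_\delta$ and
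using (\ref{equiv}), we find a constant $\gamma>0$ with
$\langle R,GR\rangle_n=\|S^*R\|_\HH^2\ge2\gamma\delta^2\|R\|_n^2$. Consequently
\begin{equation}\label{contract}
\|(I-\eta G)R\|_n\le(1-2\gamma\eta\delta^2)\|R\|_n\qquad(R\in\mathcal W).
\end{equation}

In the \emph{third step} we show by induction that for all $t$
\begin{equation}\label{decay}
\|R^{(t)}\|_n\le(1-\gamma\eta\delta^2)^t .
\end{equation}
This is clear for $t=0$. If it holds up to $t$, then
$\eta\sum_{s\le t}\|R^{(s)}\|_n\le1/(\gamma\delta^2)$, and so
$|b_k^{(s)}|\le1/(\gamma\delta^2)$ for $s\le t$. The gradient $\nabla_\theta\phi(\theta,z)$ is
bounded for $z\in[0,1]$ and $\theta$ within distance $1$ of $\Theta$. Thus (\ref{inner}) and
(\ref{delta}) give, successively for $s=0,\dots,t$,
\[
\|\theta_k^{(s+1)}-\theta_k^{(s)}\|\le\frac{c\,\eta\|R^{(s)}\|_n}{K^2\delta^2},\qquad
\|\theta_k^{(s+1)}-\theta_k^{(0)}\|\le\frac c{K^2\delta^4}\le\delta^{5/2},
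\]
with constants independent of $t$. We insert this and (\ref{gram}) into
\begin{align*}
f^{(t+1)}(z)-f^{(t)}(z)={}&\frac\eta n\sum_{i=1}^nR_i^{(t)}\cdot\frac1K\sum_k\phi(\theta_k^{(t)},X_i)\phi(\theta_k^{(t+1)},z)\\
&+\frac1K\sum_kb_k^{(t)}\big(\phi(\theta_k^{(t+1)},z)-\phi(\theta_k^{(t)},z)\big)
\end{align*}
and obtain
\begin{equation}\label{step}
|f^{(t+1)}(z)-f^{(t)}(z)-\eta(S^*R^{(t)})(z)|\le c\,\eta\,\delta^{5/2}\|R^{(t)}\|_n\qquad(z\in P\cup Z).
\end{equation}
With (\ref{contract}) this yields
$\|R^{(t+1)}\|_n\le(1-2\gamma\eta\delta^2+c\eta\delta^{5/2})\|R^{(t)}\|_n$. Since
$c\delta^{1/2}\le\gamma$ for large $n$, the induction is complete.

In the \emph{fourth step} we bound the error from below. The function
$g=\eta\sum_{t<t_n}S^*R^{(t)}$ has the form required in (\ref{equiv}). Summing (\ref{step})
gives $|m_n-g|\le c\delta^{1/2}$ on $P\cup Z$. By (\ref{decay}) and (\ref{delta}),
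$\|R^{(t_n)}\|_n\le e^{-\gamma\Lambda\delta^2}\to0$. Hence for large $n$
\[
\tfrac12\le g(x+\delta)-g(x)=\delta\langle g,v_\delta\rangle_\HH\le c\,\delta\|g\|_\HH .
\]
By (\ref{equiv}) there is $z\in Z$ with $|m_n(z)|\ge1/(c\delta)$. As $m(z)=0$, the $L_2$ error
is at least $1/(cn\delta^2)$, which exceeds $j$ for large $n$. \hfill$\Box$

\medskip
The last two lemmas apply to both settings and to variable stepsizes. If (\ref{armijo})
holds in the steps $0,\dots,t-1$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{dist}
\|\bw^{(t)}-\bw^{(0)}\|^2\le\sum_{s<t}\lambda_{n,s}\cdot\sum_{s<t}\lambda_{n,s}\|\nabla F_n(\bw^{(s)})\|^2
\le2\|\bY\|_n^2\sum_{s<t}\lambda_{n,s}.
\end{equation}
If it holds in all steps, we conclude from this and from
$F_n(\bw^{(t_n)})\le F_n(\bw^{(0)})$ that
\begin{equation}\label{l1}
\sum_k|a_k^{(t_n)}|\le\sqrt{\Lambda_n}\,\|\bY\|_n,\qquad\|m_n-\bY\|_n\le\|\bY\|_n .
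\end{equation}

\begin{lemma}\label{le7}
Let $K_n\to\infty$. Assume that almost surely $\Lambda_n\to\infty$ and that, for all large
$n$, all stepsizes are at most $1/(2K_n)$ and satisfy (\ref{armijo}). Then
\begin{equation}\label{emp}
\limsup_{n\to\infty}\|m_n-\bY\|_n^2\le\EXP|m(X)-Y|^2\qquad\mbox{almost surely.}
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} We need the following fact. If $V_1,V_2,\dots$ are i.i.d., if the
functions $g_n$ are uniformly bounded with $g_n(V_1)\to0$ almost surely, and if
$N_n\to\infty$, then $N_n^{-1}\sum_{i\le N_n}g_n(V_i)\to0$ almost surely. To see this, apply
the strong law of large numbers to $\sup_{n\ge N}|g_n|$ and let $N\to\infty$.

In the \emph{first step} we construct outer weights for comparison. Let
$h(x)=\EXP\{\gamma(U)\varphi(U,x)\}$ with bounded $\gamma$. Put $a_k^*=\gamma(U_k)/K$ and
\[
e_n(x)=\sup\Big\{\Big|\sum_ka_k^*\phi(\theta_k,x)-h(x)\Big|\;:\;\max_k\|\theta_k-\theta_k^{(0)}\|\le K^{-1/4}\Big\}\le2\|\gamma\|_\infty .
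\]
For fixed $x$ and $k$ we have almost surely
\[
\sup\{|\phi(\theta,x)-\varphi(U_k,x)|:\|\theta-\theta_k^{(0)}\|\le K^{-1/4}\}\to0 .
\]
In setting (P) this is continuity. In setting (DK) all arguments of $1_{(0,\infty)}$ in
$\varphi(U_k,x)$ are almost surely nonzero, because the biases have densities. As
$A_n,B_n\to\infty$, the claim follows layer by layer.

The fact above and the strong law give $e_n(x)\to0$ almost surely for each $x$. By Fubini's
theorem, almost surely $e_n\to0$ holds $\mu$--almost everywhere. A second application of the
fact, conditionally on $U_1,U_2,\dots$, gives $\|e_n\|_n\to0$ almost surely.

In the \emph{second step} we use convexity in $\ba$, as in Lemma 1 of Drews and Kohler
(2023). Fix $N\in\N$, let $n$ be large, and let $t^*\le t_n$ be the first index with
$2K\sum_{t<t^*}\lambda_{n,t}\ge N$. By (\ref{dist}),
$\|\bw^{(t)}-\bw^{(0)}\|^2\le(N+1)\|\bY\|_n^2/K\le K^{-1/2}$ for $t\le t^*$. Let
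$\bw_*^{(t)}$ be $\bw^{(t)}$ with $\ba^{(t)}$ replaced by $\ba^*$. Then
\[
F_n(\bw_*^{(t)})\le F_n^*:=(\|h-\bY\|_n+\|e_n\|_n)^2+c_2\|\gamma\|_\infty^2/K\qquad(t\le t^*).
\]
Convexity yields
\[
2\lambda_{n,t}\big(F_n(\bw^{(t)})-F_n(\bw_*^{(t)})\big)\le
\|\ba^{(t)}-\ba^*\|^2-\|\ba^{(t+1)}-\ba^*\|^2+\lambda_{n,t}^2\|\nabla F_n(\bw^{(t)})\|^2 ,
\]
and by (\ref{armijo}) the last term is at most $(F_n(\bw^{(t)})-F_n(\bw^{(t+1)}))/K$. We
multiply by $K$, sum over $t<t^*$ and use that $F_n(\bw^{(t)})$ decreases. This gives
\[
F_n(\bw^{(t_n)})\le F_n^*+(\|\gamma\|_\infty^2+\|\bY\|_n^2)/N .
\]
Letting $n\to\infty$ and then $N\to\infty$, we get
$\limsup_nF_n(\bw^{(t_n)})\le\EXP|h(X)-Y|^2$ almost surely. By Lemma \ref{le2}, $h$ can be
chosen arbitrarily close to $m$ in $L_2(\mu)$. Finally,
$\|m_n-\bY\|_n^2\le F_n(\bw^{(t_n)})+\frac1n\sum_iY_i^21_{\{X_i\notin Q_n\}}$, and the last term
tends to zero almost surely, since $Q_n$ increases to $\Rd$. \hfill$\Box$

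\begin{lemma}\label{le8}
Assume (\ref{emp}). Suppose that there are $\gamma>0$ and deterministic classes $\F_n$ such
that for all large $n$ we have
$\sup_{x_1^n}\log\Nu_1(\beta_n^{-2},\F_n,x_1^n)\le n^{1-\gamma}$, and such that for these $n$
the inequality $\|\bY\|_n^2\le\beta_n^3$ implies $m_n\in\F_n$ and $\|m_n-\bY\|_n\le\|\bY\|_n$.
Then $\|\bar m_n-m\|_\mu^2\to0$ almost surely and in mean.
\end{lemma}

\noindent\textbf{Proof.} By Theorem 9.1 in Gy\"orfi et al.\ (2002), for i.i.d.\ $V_i$ and a
class $\G$ of functions with values in $[0,b]$,
\[
\PROB\Big\{\sup_{g\in\G}\Big|\frac1n\sum_{i=1}^ng(V_i)-\EXP g(V_1)\Big|>\epsilon\Big\}
\le8\,\EXP\Nu_1(\epsilon/8,\G,V_1^n)\cdot e^{-n\epsilon^2/(128b^2)} .
\]
We apply this to the functions $|T_{\beta_n}f(x)-T_{\beta_n}y|^2$, $f\in\F_n$, with
$b=4\beta_n^2$ and $\epsilon=32/\beta_n$. They depend on $f(x)$ with Lipschitz constant
$4\beta_n$, so the bound is at most $8\exp(n^{1-\gamma}-n/(2\beta_n^6))$.

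Let $\Omega_n$ be the event that the supremum is at most $\epsilon$ and that
$\|\bY\|_n^2\le\beta_n^3$. Almost surely $\Omega_n$ occurs for all large $n$, and
$\PROB(\Omega_n^c)\le c/\beta_n^3$ by Markov's inequality. Since $T_{\beta_n}$ is a
contraction, we have on $\Omega_n$
\[
\|\bar m_n-m\|_\mu^2+\EXP|m(X)-Y|^2\le
\Big(\|m_n-\bY\|_n+\sqrt{32/\beta_n}+\sqrt{\EXP|Y-T_{\beta_n}Y|^2}\Big)^2 .
\]
With (\ref{emp}) this gives almost sure convergence. On $\Omega_n$ the error is at most
$2\|\bY\|_n^2+c$, which is uniformly integrable. On $\Omega_n^c$ it is at most
$2\beta_n^2+2\EXP Y^2$. So it converges in mean as well. \hfill$\Box$

\subsection{Proof of Theorem \ref{th1}}

Clearly (i) implies (ii).

In the \emph{first step of the proof} we derive (i) from (iii). We may assume $\kappa\le1$
and put $\gamma=\kappa-3/4$. By (iii) and (\ref{width}), $\Lambda_n^2/K_n\le cn^{-\kappa}$. So
Lemma \ref{le5} b) and Jensen's inequality show that $V_n=\|e_n\|_n+\|e_n\|_\mu$ satisfies
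\begin{equation}\label{mom}
\EXP\{V_n^p\,|\,\D_n\}\le c\,y_n^{2p}n^{-\gamma p}\qquad(p\ge2).
\end{equation}
By Lemmas \ref{le3} and \ref{le5} b),
\begin{equation}\label{close}
\|m_n-\Gamma\bY\|_\mu\le\|e_n\|_\mu+\|h_n\|_\mu\le c\sqrt\xi\cdot V_n\log n .
\end{equation}
For $p>1/\gamma$ the series $\sum_n(V_n\log n/y_n^2)^p$ has a finite mean, and $y_n$ is almost
surely bounded. Hence the right-hand side of (\ref{close}) tends to zero almost surely, and
(i) follows from Lemma \ref{le4}.

In the \emph{second step of the proof} we treat $\bar m_n$, still assuming (iii). We have
\[
\|\bar m_n-m\|_\mu\le\min\{2\beta_n,\|m_n-\Gamma\bY\|_\mu\}+\|\Gamma\bY-m\|_\mu+\|T_{\beta_n}m-m\|_\mu .
\]
All three terms tend to zero almost surely, and the last two do so in quadratic mean. The
initialization is independent of the whole data sequence. Therefore (\ref{mom}) and
(\ref{close}) bound the second moment of the first term by
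\[
c\,\EXP\xi\cdot(\log n)^2\beta_n^6n^{-2\gamma}+4\beta_n^2\,\PROB\{y_n^2>\beta_n^3\},
\]
which tends to zero by Markov's inequality.

In the \emph{third step of the proof} we show that (ii) implies $\Lambda_n\to\infty$. Suppose
that $\Lambda_n\le C$ along a subsequence, where $C\ge1$. Let $X$ take two values, one of them
$x_1$ with probability $p=1/(8C)$, and let $Y=1_{\{X=x_1\}}$. By Lemma \ref{le5} a), almost
surely $\|m_n\|_\infty\le1/2$ for all large $n$ in the subsequence. Then the $L_2$ error is at
least $p/4$, so (ii) fails.

In the \emph{fourth step of the proof} we show that (ii) fails if $\Lambda_n/n$ is unbounded.
Start with $n_0=1$ and the point $0$ with label $0$. For $j=1,2,\dots$ apply Lemma \ref{le6}
with the set $E$ of all points chosen so far, the minimum $p$ of $1/2$ and all masses
assigned so far, and
\[
q=q_j=\frac{2^{-j-1}}{j\,n_{j-1}} .
\]
This yields $n_j>n_{j-1}$ and finitely many new labelled points with masses. Since
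$\sum_jq_j\le1/2$, we obtain a probability measure $\mu$ by giving the remaining mass, which
is at least $1/2$, to the point $0$. Let $X$ have distribution $\mu$, and let $Y$ be its
label. The points added after stage $j$ have total mass at most $\sum_{i>j}q_i\le1/(jn_j)$.
So Lemma \ref{le6} gives $\PROB\{\|m_{n_j}-m\|_\mu^2\ge j\}\ge1-3/j$ for every $j$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}

For fixed $n$ and fixed data, (\ref{dist}) confines the iterates to a ball. As $F_n$ is
smooth, the stepsizes are bounded away from zero. So the procedure stops, and
$\Lambda_n^*\le\Lambda_n\le\Lambda_n^*+1$. Both (\ref{l1}) and (\ref{emp}) hold.

The class $\{\phi(\theta,\cdot):\theta\in\R^J\}$ has finite pseudo-dimension, because it
consists of logistic networks with a fixed architecture (Karpinski and Macintyre (1997); cf.\
Chapter 14 in Anthony and Bartlett (1999)). For a class of finite pseudo-dimension which is
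bounded by $1$, the symmetric convex hull $\mathcal C$ satisfies
\begin{equation}\label{hull}
\log\Nu_2(\epsilon,\mathcal C,x_1^n)\le c\,\epsilon^{-v}\qquad(0<\epsilon\le1)
\end{equation}
with $c$ and $v<2$ independent of $n$ and $x_1^n$ (Theorems 2.6.7 and 2.6.9 in van der Vaart
and Wellner (1996)).

In the \emph{first step of the proof} we show a). By (\ref{l1}), $\|\bY\|_n^2\le\beta_n^3$
implies that $m_n$ lies in $\F_n=((\Lambda_n^*+1)\beta_n^3)^{1/2}\cdot\mathcal C$. By
(\ref{hull}), $\log\Nu_1(\beta_n^{-2},\F_n,x_1^n)\le c(n\beta_n^7)^{v/2}$. So Lemma \ref{le8}
applies.

In the \emph{second step of the proof} we show b). Let $\G$ be a class of functions of
$(x,y)$ bounded by $2$, and let
$\mathcal R_n=\sup\EXP\sup_{g\in\G}|\frac1n\sum_i\varepsilon_ig(x_i,y_i)|$, where the
$\varepsilon_i$ are independent random signs and the outer supremum is over all samples.
Theorem 1 of Srebro, Sridharan and Tewari (2010), applied to a smooth bounded nonnegative loss
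which equals $z^2$ on $[-2,2]$, states that with probability at least $1-n^{-2}$ all
$g\in\G$ satisfy
\[
\EXP g(X,Y)^2\le\|g\|_n^2+c\,(\|g\|_n\epsilon_n+\epsilon_n^2),\qquad
\epsilon_n^2=(\log n)^3\mathcal R_n^2+\frac{\log n}n .
\]
Fix $\beta>0$, and let $\G$ consist of the functions $f(x)-\alpha T_\beta y/\beta$ with
$f\in\mathcal C$ and $\alpha\in[0,1]$. By (\ref{hull}) and Dudley's entropy integral,
$\mathcal R_n\le c/\sqrt n$. Hence
\[
W_n=\sup_{g\in\G}\big((\EXP g(X,Y)^2)^{1/2}-\|g\|_n\big)\in[0,2]
\]
satisfies $W_n^2\le c(\log n)^3/n$ with probability at least $1-n^{-2}$. Changing one
observation changes $W_n$ by at most $2/\sqrt n$, so also
$\EXP\{W_n^2|X_i,Y_i\}\le c(\log n)^3/n$. Put $C_n=\sqrt{\Lambda_n^*+1}\,\|\bY\|_n+\beta$. It
follows that $C_nW_n\to0$ almost surely and in quadratic mean.

By (\ref{l1}) the function $(m_n(x)-T_\beta y)/C_n$ belongs to $\G$. Therefore
\begin{align*}
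&\big(\|m_n-m\|_\mu^2+\EXP|m(X)-Y|^2\big)^{1/2}\\
&\qquad\le\|m_n-\bY\|_n+\|\bY-T_\beta\bY\|_n+\big(\EXP|Y-T_\beta Y|^2\big)^{1/2}+C_nW_n .
\end{align*}
Using (\ref{emp}) and letting first $n$ and then $\beta$ tend to infinity, we get
$\|m_n-m\|_\mu\to0$ almost surely. The first two terms on the right are at most $\|\bY\|_n$
each, so the same inequality shows that $\|m_n-m\|_\mu^2$ is uniformly integrable. This gives
convergence in mean. \hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}

Let $n$ be large and assume $\|\bY\|_n^2\le\beta_n^3$, which almost surely holds for all large
$n$. By $\ell_n$ we denote deterministic powers of $\log n$ whose exponents may change from
one occurrence to the next.

In the \emph{first step of the proof} we verify (\ref{armijo}). Put
$\rho_n=(2\lambda_nt_n\beta_n^3)^{1/2}\le\ell_n$. On the ball of radius $\rho_n+1$ around
$\bw^{(0)}$, the norm $\|\ba\|$ and all inner weights of the levels $l\ge1$ are bounded by
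$\ell_n$. By the chain rule, the first and second derivatives of $\phi(\theta_k,x)$ with respect
to $\theta_k$ are bounded there by $\ell_n$ for $x\in Q_n$. The Hessian of $f_\bw(x)$ is block
diagonal with one block for each pair $(a_k,\theta_k)$. Thus
\[
|f_\bw(x)|\le\sqrt K\ell_n,\qquad\|\nabla_\bw f_\bw(x)\|^2\le K+\ell_n,\qquad\|\nabla_\bw^2f_\bw(x)\|\le\ell_n .
\]
By (\ref{th3eq}) we get on this ball
\[
\|\nabla^2F_n\|\le2K+\sqrt K\ell_n\le3K+n^\epsilon\le1/\lambda_n .
\]
Suppose that (\ref{armijo}) holds before step $t$. Then $\|\bw^{(t)}-\bw^{(0)}\|\le\rho_n$ by
(\ref{dist}), and $F_n(\bw^{(t)})\le\beta_n^3$. Hence
$\lambda_n\|\nabla F_n(\bw^{(t)})\|\le\lambda_n\sqrt K\ell_n\le1$. So $\bw^{(t+1)}$ lies in the
ball, and Taylor's theorem gives (\ref{armijo}) in step $t$. Consequently (\ref{l1}) holds, and
Lemma \ref{le7} gives (\ref{emp}).

In the \emph{second step of the proof} we bound a covering number, following Lemma 4 of Drews
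and Kohler (2024). By the first step, $m_n$ belongs to the class $\F_n$ of all
$f_\bw\cdot1_{Q_n}$ for which $\sum_k|a_k|\le n^\kappa$, the weights of level $0$ are bounded by
$2n^\tau$, and the other inner weights are bounded by $\ell_n$. For fixed $j$, the chain rule
bounds the partial derivatives of order $j$ of such an $f_\bw$ with respect to $x$ by
$n^{\kappa+j\tau}\ell_n$.

Choose $\tau<\tau'<1/d$ and $j$ with $j(\tau'-\tau)>\kappa+1$. Divide $Q_n$ into at most
$n^{\tau'd}\ell_n$ cubes of side length at most $n^{-\tau'}$. On each cube $f_\bw$ is within
$1/n$ of its Taylor polynomial of degree $j-1$ at the center. The coefficients of this
polynomial are bounded by a fixed power of $n$. Rounding them to multiples of $1/n$ yields a
$(c/n)$--cover of $\F_n$ in the supremum norm with at most $\exp(n^{\tau'd}\ell_n)$ elements.
Since $\tau'd<1$, Lemma \ref{le8} applies. \hfill$\Box$

\end{document}
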